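# A Galois context for Tannaka

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubuc and Szyld showed that the Galois theory of atomic topoi is an instance of Tannaka theory over the category $Sup$ of sup-lattices. We prove a converse by classifying all Hopf algebras in $Sup$: each one is the bicrossed product of a localic group and a discrete group, in a unique way. No commutativity, finiteness or distributivity is assumed. It follows that the recognition theorem holds in a neutral Tannakian context exactly when its category is that of the relations of a pointed connected atomic topos, graded by an abelian group of the topos. It also follows that the affine algebraic groups over the Boolean semifield are the semidirect products of a diagonalizable group and a finite group. Finally, we classify the open commutative Hopf algebroids over any locale, and show that openness cannot be omitted.

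**Introduction.** Dubuc and Szyld [DS] placed the Galois theory of Grothendieck and Joyal–Tierney [JT] inside Tannaka theory, by taking sup-lattices instead of vector spaces as the base. To a pointed topos with inverse image $F$ they attach the functor $T=Rel(F)$ on its category of relations. They prove that the Hopf algebra $End^\vee(T)$ is the localic group $Aut(F)$, and that the recognition theorem holds for $T$ exactly when the topos is connected atomic. In [DS2] they extend the comparison to localic groupoids and Hopf algebroids over a locale.

These results do not say how much of Tannaka theory over $Sup$ is accounted for by Galois theory. That depends on which Hopf algebras exist in $Sup$. Two kinds are evident: the locale $\mathcal O(G)$ of a localic group $G$, and the power set $\ell\Gamma$ of a discrete group $\Gamma$. We prove that every Hopf algebra in $Sup$ is built from one of each kind, by the bicrossed product construction of Kac and Takeuchi [K], [T]. In the commutative case this says that neutral Tannaka theory over $Sup$ is Galois theory together with a grading.

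The closest earlier result is due to Lu, Yan and Zhu [LYZ]. They showed that Hopf algebras in the category of finite sets and correspondences come from exact factorizations of finite groups. Zakrzewski [Z] had reached such factorizations for structures whose algebra is assumed to be that of a groupoid. Both work with a basis, and no continuous part appears. A general sup-lattice has no basis and need not be distributive, so the distributivity of a Hopf algebra is part of what has to be proved. For an arbitrary Hopf algebra in $Sup$, Ghobadi [Gh] constructed a discrete group, its *remnant*. This is our $\Gamma$, and section 4 reproves his result in a form valid in any topos. Over the Boolean semifield, Borger and Jun [BJ] showed that $GL_n=\mathbb G_m^n\rtimes S_n$. We find that every affine algebraic group there has this shape.

Two further ideas are borrowed. Partial units and supports come from Resende's work on étale groupoids [R]. The key step of section 3 is a linear form of Johnstone's proof of the closed subgroup theorem [J], which Chen [C] relates to Pettis's theorem.

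**Contents.** Let $H$ be a Hopf algebra in $Sup$. In section 2 we show that the elements below the unit form a localic group $G$. In section 3 we construct a linear retraction of $H$ onto $\mathcal O(G)$. In sections 4 and 5 we use it to show that $H$ is a free $\mathcal O(G)$-module on a group $\Gamma$ of invertible elements, and we determine the comultiplication. The result is that *Hopf algebras in $Sup$ are equivalent to matched pairs $(G,\Gamma)$ of a localic group and a discrete group* (Theorem 8.1).

In section 6 we identify the comodules. We deduce that *the recognition theorem holds in a neutral Tannakian context if and only if its category is $Rel(\mathcal E/\Gamma)$, with $\mathcal E$ a pointed connected atomic topos and $\Gamma$ an abelian group in $\mathcal E$* (Theorem 8.2). The contexts of [DS] are those with $\Gamma=1$. Theorem 8.3 treats the Boolean semifield.

Sections 2 and 3 are written over an arbitrary locale. In section 7 this gives that *every open commutative Hopf algebroid over a locale is the semidirect product of an open localic groupoid and a bundle of diagonalizable groups* (Theorem 8.4). Appendix A shows that this fails without openness. We do not classify noncommutative Hopf algebroids over a general locale.

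## 1. Background, terminology and notation

We keep the terminology of [JT] and [DS]. The arrows of $Sup$ preserve suprema and are called *linear*. The unit for $\otimes$ is $2=\{0\le 1\}$. The power sets $\ell X$ form a full subcategory, identified with the category $Rel$ of sets and relations. We write ${\downarrow}x$ for the set of elements below $x$, and $[P]\in 2$ for the truth value of $P$. The logic is classical, except in section 4.

An *algebra* is a monoid in $Sup$. Its unit $1$ is in general different from its largest element $\top$. A *locale* is an algebra whose product is the infimum, and a *localic space* $X$ is the formal dual of a locale $\mathcal O(X)$. We describe maps and open parts of localic spaces by formulas in generalized elements.

**1.1. Modules.** Let $M,N$ be modules over a locale $B$. A *bi-ideal* is a down-closed subset $D\subset M\times N$ which is closed under suprema in each variable separately, and satisfies $(ra,b)\in D\iff(a,rb)\in D$ for $r\in B$. We use three facts from [JT, Chapters I, II, VI].

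- The assignment $\xi\mapsto\{(a,b)\mid a\otimes b\le\xi\}$ identifies $M\otimes_BN$ with the lattice of bi-ideals. This holds in any topos.
- The monoidal category of $B$-modules is equivalent to that of sup-lattices in the topos $sh(B)$.
- Extension of scalars along a morphism of locales sends the power object $\ell X$ of a sheaf to the power object of its inverse image.

**1.2 Definition.** A $B$-module $M$ is *supported* if there is a $B$-linear map $\exists:M\to B$ such that $m=\exists(m)\,m$ for all $m$.

Then $\exists(m)$ is the least $r$ with $rm=m$. If $B=2$, every module is supported, with $\exists(m)=[m\neq0]$. More generally this holds if $B$ is Boolean: take for $\exists(m)$ the complement of $\bigvee\{r\mid rm=0\}$. In a tensor product of supported modules we have $a\otimes b=\exists(b)a\otimes\exists(a)b$.

**1.3 Proposition.** *Let $M,N$ be supported, $m\in M$ and $n\in N$. The map ${\downarrow}m\otimes_B{\downarrow}n\to M\otimes_BN$ is injective, with image ${\downarrow}(m\otimes n)$.*

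*Proof.* If $a\otimes b\le m\otimes n$, applying $\mathrm{id}\otimes\exists$ and $\exists\otimes\mathrm{id}$ gives $\exists(b)a\le m$ and $\exists(a)b\le n$. This identifies the image.

Given $\xi\in{\downarrow}m\otimes_B{\downarrow}n$, put
$$D=\{(a,b)\in M\times N\mid \exists(b)a\le m,\ \ \exists(a)b\le n,\ \ \exists(b)a\otimes\exists(a)b\le\xi\},$$
the last inequality being taken in ${\downarrow}m\otimes_B{\downarrow}n$. This set is down-closed, and $(ra,b)\in D\iff(a,rb)\in D$. Suppose $(a_i,b)\in D$ and $a=\bigvee a_i$. Then $\exists(b)a\le m$, $\exists(a)b\le n$, and
$$\exists(b)a\otimes\exists(a)b=\bigvee_i\exists(b)a_i\otimes\exists(a_i)b\le\xi .$$
By symmetry, $D$ is a bi-ideal. Its intersection with ${\downarrow}m\times{\downarrow}n$ is the bi-ideal of $\xi$. The same is therefore true of the smallest bi-ideal of $M\times N$ containing that of $\xi$. So $\xi$ is determined by its image. $\square$

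**1.4 Definition.** A *Hopf algebroid* over a locale $B$ is an algebra $H$ with the following structure.

- Two algebra morphisms $s,t:B\to H$ with central images. We form $H\otimes_BH$ with the relation $t(r)x\otimes y=x\otimes s(r)y$.
- A coassociative algebra morphism $w:H\to H\otimes_BH$, with $w(sr)=sr\otimes1$ and $w(tr)=1\otimes tr$.
- An algebra morphism $e:H\to B$, with $es=et=\mathrm{id}$.
- An algebra anti-morphism $\iota:H\to H$, with $\iota s=t$, $\iota t=s$ and $e\iota=e$.

We write $w(x)=x'\otimes x''$ and $w^2(x)=x'\otimes x''\otimes x'''$, a supremum being understood. We require
$$se(x')\,x''=x=x'\,te(x''),\qquad x'\iota(x'')=se(x),\qquad \iota(x')x''=te(x).$$
We call $H$ *open* if it is supported as a $B$-module both through $s$ and through $t$. The two supports are written $\exists_s$ and $\exists_t$.

For $B=2$ this is the usual notion of Hopf algebra in $Sup$, and **every Hopf algebra is open**. We assume neither that $H$ is commutative nor that $\iota$ is invertible.

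A commutative Hopf algebroid is a groupoid $\operatorname{Spec}H$ in the dual of the category of commutative algebras. We write $gh$ for the composite of arrows with $t(g)=s(h)$. If $H$ is a locale, this is a localic groupoid, and 1.4 gives the usual notion of openness.

Since $s$ and $t$ have central images, both supports satisfy
$$\exists(xy)\le\exists(x)\wedge\exists(y),\qquad \exists(x\top)=\exists(x).\tag{1.5}$$

## 2. Preliminaries on the elements below the unit

In this section and the next, $H$ is an open Hopf algebroid over $B$, and $L={\downarrow}1\subset H$. A reader interested only in Hopf algebras may take $B=2$. The supports then serve only to discard terms equal to $0$.

**2.1 Proposition.** *Every $x\in H$ is a supremum of products $adc$ such that*
$$a\le x,\qquad c\le x,\qquad ad\le1,\qquad dc\le1 .$$
*If $x\le1$, we may also require $d\le1$.*

*Proof.* We have $x=x'\iota(x'')x'''$. So $x$ is the supremum of the elements $y=adc$, where $d=\iota(b)$ and $a\otimes b\otimes c\le w^2(x)$.

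Fix such a term, and let $r=\exists_s(y)$, $r_1=\exists_t(y)$. Multiply $a$ and $c$ by $s(r)t(r_1)$, and $b$ by $s(r_1)t(r)$. This preserves both $y$ and the inequality. By (1.5), each of $a,d,c,ad,dc$ now has $s$-support $r$ and $t$-support $r_1$.

Consider the linear map $a\otimes b\otimes c\mapsto a\iota(b)\otimes c$, with values in the tensor product formed using $s$ on both factors. It sends $w^2(x)$ to $1\otimes x$. Hence $ad\otimes c\le1\otimes x$. Applying $\exists_s$ to the first factor gives $c\le x$. Applying it to the second gives $ad\le1$.

In the same way $a\otimes dc\le x\otimes1$ in the tensor product formed using $t$ on both factors. Applying $\exists_t$ gives $a\le x$ and $dc\le1$.

If $x\le1$, then $a\otimes b\otimes c\le1\otimes1\otimes1$. Applying $\exists_t\otimes\mathrm{id}\otimes\exists_s$ gives $b\le1$, and so $d\le1$. $\square$

**2.2 Proposition.** *The algebra $L$ is a locale and a Hopf subalgebroid of $H$. Thus $L=\mathcal O(G)$ for an open localic groupoid $G$, whose space of objects has locale $B$.*

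*Proof.* If $x\le1$, then 2.1 gives $x\le x\cdot1\cdot x\le x$. So for $x,y\in L$ we have $x\wedge y=(x\wedge y)^2\le xy\le x\wedge y$, and $L$ is a locale.

The maps $s,t$ take values in $L$, and $\iota(L)\subset L$. By 1.3, $w(L)\subset{\downarrow}(1\otimes1)=L\otimes_BL$. The module $H\otimes_BH$ is supported for the action of $t$ on the second factor, by $x\otimes y\mapsto\exists_t(s(\exists_tx)\,y)$. A second application of 1.3 therefore embeds $L\otimes_BL\otimes_BL$ in $H\otimes_BH\otimes_BH$. So $L$ inherits all the axioms, and the supports restrict to it. $\square$

**2.3 Proposition.** *For every $x\in H$ there is $l\in L$ such that $x=lx$ and $x\top=l\top$.*

*Proof.* Let $y=adc$ be one of the terms in 2.1. Since $dc\le1$, we have $yd=a(dc)d\le ad\le1$. The product of $L$ is the infimum, so
$$ydy=(yd)(ad)c=(yd)c=a(dc)(dc)=a(dc)=y .$$
Hence $y\top=ydy\top\le yd\top\le y\top$. Take for $l$ the supremum of the elements $yd$. $\square$

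## 3. On supports

We now show that the element $l$ of 2.3 is unique and depends linearly on $x$.

Let $m$ be the composition of $G$, so that $m^*=w$ on $L$. The map $(g,h)\mapsto(gh,h)$ identifies composable pairs with pairs of arrows having the same target. It carries $m$ to the first projection, and the open part $a\otimes b$ to $a'\otimes\iota(a'')b$. Likewise $(g,h)\mapsto(g,gh)$ identifies composable pairs with pairs having the same source. It carries $m$ to the second projection, and $a\otimes b$ to $\iota(b')a\otimes b''$.

The direct images along these two projections are $\mathrm{id}\otimes\exists_t$ and $\exists_s\otimes\mathrm{id}$. So $m^*$ has a left adjoint $m_!$, and the convolution $a*b=m_!(a\otimes b)$ has two expressions:
$$a*b\;=\;a'\cdot t\exists_t\big(\iota(a'')\,b\big)\;=\;s\exists_s\big(\iota(b')\,a\big)\cdot b''.\tag{3.1}$$
Since $m^*$ is injective, $m_!m^*=\mathrm{id}$. That is, $l'*l''=l$ for $l\in L$.

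**3.2 Proposition.** *For each $x\in H$ there is exactly one $\sigma(x)\in L$ with $\sigma(x)\top=x\top$. The map $\sigma:H\to L$ is linear, and for $l\in L$ it satisfies*
$$\sigma(l)=l,\qquad\sigma(lx)=l\,\sigma(x),\qquad x=\sigma(x)\,x,\qquad e\sigma=e.$$

*Proof.* By (1.5), $\exists(lb)=\exists(lb\top)$ for both supports. So the first formula in (3.1) shows that $a*b$ depends on $b$ only through $b\top$. The second shows that it depends on $a$ only through $a\top$.

By 2.3 we may therefore define, for $x,y\in H$,
$$C(x,y)=a*b,\qquad\text{where } a,b\in L,\quad a\top=x\top,\quad b\top=y\top .$$
Convolution is bilinear and $B$-balanced, hence so is $C$. It induces a linear map $C:H\otimes_BH\to L$, and $C(\xi\cdot(\top\otimes\top))=C(\xi)$ for every $\xi$.

Put $\sigma=Cw$. For $l\in L$ we have $\sigma(l)=l'*l''=l$. For any $x$ we have
$$w(x)\le w(x\top)\le w(x)(\top\otimes\top),$$
so $\sigma(x\top)=\sigma(x)$. Consequently $l\top=x\top$ implies $l=\sigma(l\top)=\sigma(x\top)=\sigma(x)$.

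Together with 2.3, this proves existence, uniqueness and $x=\sigma(x)x$. The equation $\sigma(lx)=l\sigma(x)$ follows from uniqueness, and $e\sigma=e$ follows from $e(\top)=1$. $\square$

## 4. The isomorphism $K=\ell\Gamma$

The argument of this section is constructive, and so it holds in any topos. There the unit of $Sup$ is $\Omega$, and $e(k)k$ means $\bigvee\{k\mid e(k)=1\}$.

**4.1 Proposition.** *Let $K$ be a Hopf algebra in $Sup$ such that $k=e(k)k$ for every $k$. Let $\Gamma$ be its group of invertible elements. Then the inclusion of $\Gamma$ extends to an isomorphism of Hopf algebras $\ell\Gamma\to K$.*

*Proof.* Call $k$ *positive* if $e(k)=1$. Products and antipodes of positive elements are positive, and so are invertible elements. By hypothesis, every element of a tensor power of $K$ is a supremum of tensors of positive elements.

If $a,b$ are positive and $a\otimes b\le w(k)$, the counit axioms give $a\le k$ and $b\le k$. Hence $w(k)\le k\otimes k$. If $l\le1$ is positive, then
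$$1=l'\iota(l'')\le l\,\iota(l)\le l .$$
So $1$ is the only positive element below $1$. By translation, $\gamma$ is the only positive element below $\gamma\in\Gamma$.

Since $(e\otimes e)w(\gamma)=1$, some tensor of positive elements lies below $w(\gamma)$, and any such tensor is $\gamma\otimes\gamma$. Thus $w(\gamma)=\gamma\otimes\gamma$, and $\ell\Gamma\to K$ is a morphism of Hopf algebras.

*It is surjective.* An element $k$ is the supremum of the products $a\iota(b)c$ with $a,b,c$ positive and $a\otimes b\otimes c\le w^2(k)$. As in 2.1, we have $a\iota(b)\otimes c\le1\otimes k$ and $a\otimes\iota(b)c\le k\otimes1$. Applying $e$ shows that the positive elements $a\iota(b)$ and $\iota(b)c$ lie below $1$, so they equal $1$. Therefore $a\iota(b)c=a=c$ is invertible.

*It is injective.* Let $J\subset\Gamma$, and let $\gamma\in\Gamma$ satisfy $\gamma\le\bigvee J$. We show that $\gamma\in J$. Put
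$$D=\{(a,b)\mid \text{for all }\alpha,\delta\in\Gamma\text{ with }\alpha\le a\text{ and }\delta\le b,\text{ we have }\alpha=\delta\in J\}.$$
This set is down-closed and symmetric, and contains $(\delta,\delta)$ for $\delta\in J$.

Suppose $(a_i,b)\in D$, $\alpha\le\bigvee a_i$ and $\delta\le b$. Each $a_i$ is a supremum of elements of $\Gamma$, all equal to $\delta$. So $\alpha\le\delta$, and $\alpha=\delta$. Since $e(\alpha)=1$, some $a_i$ is positive and so lies above an element of $\Gamma$. Hence $\delta\in J$.

Thus $D$ is a bi-ideal. Since $\gamma\otimes\gamma=w(\gamma)\le\bigvee_{\delta\in J}\delta\otimes\delta$, it contains $(\gamma,\gamma)$. So $\gamma\in J$. $\square$

## 5. The isomorphism $H=\mathcal O(G)\bowtie\ell\Gamma$

In this section $B=2$.

**5.1 Definition.** A *matched pair* consists of a localic group $G$, a discrete group $\Gamma$, a left action $\triangleright:G\times\Gamma\to\Gamma$ of $G$, and a right action $\triangleleft:G\times\Gamma\to G$ of $\Gamma$, such that
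$$g\triangleright1=1,\qquad g\triangleright(\gamma\delta)=(g\triangleright\gamma)\big((g\triangleleft\gamma)\triangleright\delta\big),$$
$$1\triangleleft\gamma=1,\qquad (gh)\triangleleft\gamma=\big(g\triangleleft(h\triangleright\gamma)\big)(h\triangleleft\gamma).$$
A *morphism* $(G,\Gamma)\to(\tilde G,\tilde\Gamma)$ is a pair of homomorphisms $\psi:\tilde G\to G$ and $\chi:\Gamma\to\tilde\Gamma$ such that
$$\psi(g\triangleleft\chi\gamma)=\psi(g)\triangleleft\gamma,\qquad \chi(\psi(g)\triangleright\gamma)=g\triangleright\chi\gamma .$$

As for abstract groups [T], a matched pair amounts to a localic group $P$ with subgroups $G$ and $\Gamma$ for which multiplication $G\times\Gamma\to P$ is an isomorphism. The actions are given by $g\gamma=(g\triangleright\gamma)(g\triangleleft\gamma)$. For example, $P$ may be the automorphism group of the trivalent tree, $G$ the stabilizer of a vertex, and $\Gamma=\mathbb Z/2*\mathbb Z/2*\mathbb Z/2$.

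Put $L=\mathcal O(G)$. A right action $\triangleleft$ is the same as an action of $\Gamma$ on $L$ by locale automorphisms $\varphi_\gamma(l)=\{g\mid g\triangleleft\gamma\in l\}$. An arbitrary map $\triangleright$ is the same as a family $E_{\alpha\gamma}=\{g\mid g\triangleright\gamma=\alpha\}$ in $L$ such that, for each $\gamma$, the $E_{\alpha\gamma}$ are pairwise disjoint with supremum $1$.

Given any such $\varphi$ and $E$, write the elements of $\mathcal O(G\times\Gamma)=L^\Gamma$ as $\bigvee_\gamma l_\gamma u_\gamma$, and define
$$(lu_\gamma)(ku_\delta)=l\,\varphi_\gamma(k)\,u_{\gamma\delta},\qquad w(lu_\gamma)=\bigvee_\alpha l'u_\alpha\otimes l''E_{\alpha\gamma}u_\gamma,\qquad e(lu_\gamma)=e(l).\tag{5.2}$$

**5.3 Proposition.** *The formulas (5.2) define a bialgebra if and only if $(G,\Gamma)$ is a matched pair. In that case they define a Hopf algebra $\mathcal O(G)\bowtie\ell\Gamma$. Its antipode is*
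$$\iota(lu_\gamma)=\bigvee_\alpha u_\alpha^{-1}\,\iota(lE_{\alpha\gamma}),$$
*and $\iota^2=\mathrm{id}$.*

*Proof.* The product is associative, with unit $u_1$. By definition $w(lx)=(l'\otimes l'')w(x)$ for $l\in L$. We compare the coefficients of the $u$'s in the remaining axioms.

- The counit axioms say that $1\triangleright\gamma=\gamma$.
- Coassociativity says that $w(E_{\alpha\gamma})(1\otimes E_{\delta\gamma})=E_{\alpha\delta}\otimes E_{\delta\gamma}$ for all indices. This is $(gh)\triangleright\gamma=g\triangleright(h\triangleright\gamma)$.
- Multiplicativity of $e$ says that $1\triangleleft\gamma=1$.
- The equation $w(1)=1\otimes1$ says that $g\triangleright1=1$.
- The equation $w(u_\gamma)w(u_\delta)=w(u_{\gamma\delta})$ says that $E_{\alpha,\gamma\delta}=\bigvee_{\alpha_1\alpha_2=\alpha}E_{\alpha_1\gamma}\,\varphi_\gamma(E_{\alpha_2\delta})$. This is the formula for $g\triangleright(\gamma\delta)$.
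- The equation $w(u_\gamma)w(k)=w(\varphi_\gamma k)w(u_\gamma)$ says that $(\varphi_\alpha\otimes\varphi_\gamma)w(k)$ and $w(\varphi_\gamma k)$ agree on $1\otimes E_{\alpha\gamma}$. This is the formula for $(gh)\triangleleft\gamma$.

The last three items together say that $w$ is an algebra morphism. This proves the first assertion.

For a matched pair, $w(E_{\alpha\gamma})=\bigvee_\delta E_{\alpha\delta}\otimes E_{\delta\gamma}$, so $\bigvee_\delta\iota(E_{\alpha\delta})E_{\delta\gamma}=[\alpha=\gamma]$. Thus for $x=lu_\gamma$ we have
$$\iota(x')x''=\bigvee_{\alpha,\delta}u_\alpha^{-1}\,\iota(l')l''\,\iota(E_{\alpha\delta})E_{\delta\gamma}\,u_\gamma=e(l)\,1,$$
$$x'\iota(x'')=\bigvee_{\alpha,\delta}l'u_\delta u_\alpha^{-1}\,\iota(l''E_{\delta\gamma}E_{\alpha\gamma})=\bigvee_\delta l'\iota(l'')\,\iota(E_{\delta\gamma})=e(l)\,1 .$$

Finally, $\iota$ is the direct image along $(g,\gamma)\mapsto(g^{-1}\triangleleft\alpha,\ \alpha^{-1})$, where $\alpha=g\triangleright\gamma$. The axioms give $g^{-1}\triangleleft\alpha=(g\triangleleft\gamma)^{-1}$. So this map is the inversion of $P$, which is an involution. $\square$

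**5.4 Theorem.** *Every Hopf algebra $H$ in $Sup$ is isomorphic to $\mathcal O(G)\bowtie\ell\Gamma$ for a matched pair $(G,\Gamma)$. Here $\mathcal O(G)={\downarrow}1$, and $\ell\Gamma$ is the quotient of $H$ by the elements of counit $0$.*

*Proof.* Let $L=\mathcal O(G)$ and $\sigma$ be as in 2.2 and 3.2.

*Step 1: two gradings.* Let $p=\bigvee\{x\mid e(x)=0\}$, and let $q:H\to K$ be the universal linear map with $q(p)=0$. The elements $p\top$, $\top p$ and $\iota(p)$ have counit $0$. Also $a\otimes b\le w(p)$ forces $e(a)=0$ or $e(b)=0$. So $K$ is a quotient Hopf algebra, in which only $0$ has counit $0$. By 4.1, $K=\ell\Gamma$ for a group $\Gamma$. Note that $q(l)=e(l)1$ for $l\in L$.

Let $e_\gamma:H\to2$ be the coordinate of $q$ at $\gamma$, and put
$$\rho_\gamma(x)=x'e_\gamma(x''),\qquad\lambda_\gamma(x)=e_\gamma(x')x''.$$
Since $q$ is a coalgebra morphism, the $\rho_\gamma$ are orthogonal idempotents with supremum the identity, and so are the $\lambda_\gamma$. Hence $H=\prod_\gamma H_\gamma$, where
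$$H_\gamma=\rho_\gamma(H)={\downarrow}u_\gamma,\qquad u_\gamma=\rho_\gamma(\top).$$
Since $q$ is an algebra morphism, $H_\alpha H_\gamma\subset H_{\alpha\gamma}$ and $L\subset H_1$.

*Step 2: $H_1=L$.* Define the linear map $\theta(x)=\iota(x')\sigma(x'')$, so that $\sigma(x)=x'\theta(x'')$. For $l\in L$, proposition 3.2 gives
$$\theta(lx)=\iota(x')\,\iota(l')l''\,\sigma(x'')=e(l)\,\theta(x).$$
Since $x=\sigma(x)x$ and $e\sigma=e$, it follows that $\theta(x)=e(x)\theta(x)$. So $\theta=\bar\theta q$ for a linear map $\bar\theta$, and $\bar\theta(1)=\theta(1)=1$.

If $x\in H_1$, then $x'\otimes q(x'')=x\otimes1$. Therefore $\sigma(x)=x\,\bar\theta(1)=x$, and $x\in L$.

*Step 3: the multiplication.* We have $e(u_\gamma)=e_\gamma(\top)=1$. Since $w\rho_\gamma=(\mathrm{id}\otimes\rho_\gamma)w$, we also have $w(u_\gamma)\le\top\otimes u_\gamma$. The antipode axiom now gives
$$1\le\top u_\gamma=\bigvee_\alpha u_\alpha u_\gamma .$$
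Applying $\rho_1$ we get $1\le u_{\gamma^{-1}}u_\gamma\le u_1$, and $u_1=1$ by step 2. So every $u_\gamma$ is invertible, with inverse $u_{\gamma^{-1}}$.

Right multiplication by $u_\gamma$ is then an isomorphism $H_\alpha\to H_{\alpha\gamma}$. It preserves largest elements, so $u_\alpha u_\gamma=u_{\alpha\gamma}$. It also shows that $H_\gamma=Lu_\gamma\cong L$. Thus $H=L^\Gamma$, with the product and counit of (5.2), where $\varphi_\gamma(l)=u_\gamma lu_\gamma^{-1}$.

*Step 4: the comultiplication.* Since $q(l)=e(l)1$, we have $\lambda_\alpha(lx)=l\lambda_\alpha(x)$ for $l\in L$. Since $\lambda_\alpha(u_\gamma)\le u_\gamma$, there is a unique $E_{\alpha\gamma}\in L$ such that
$$\lambda_\alpha(lu_\gamma)=lE_{\alpha\gamma}u_\gamma\quad\text{for all } l\in L.$$
The $\lambda_\alpha$ are orthogonal with supremum the identity. So for fixed $\gamma$ the $E_{\alpha\gamma}$ are disjoint with supremum $1$.

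Write $w(u_\gamma)=\bigvee_\alpha\xi_\alpha\,(u_\alpha\otimes u_\gamma)$ with $\xi_\alpha\in L\otimes L$. Coassociativity gives $(\rho_\alpha\otimes\mathrm{id})w=(\mathrm{id}\otimes\lambda_\alpha)w$, and hence $\xi_\alpha\le1\otimes E_{\alpha\gamma}$. On the other hand,
$$1\otimes1=w(u_\gamma)\,w(u_\gamma^{-1})\le\Big(\bigvee_\alpha\xi_\alpha\Big)(\top\otimes\top).$$
Applying $\sigma\otimes\sigma$ gives $\bigvee_\alpha\xi_\alpha=1\otimes1$. By disjointness, $\xi_\alpha=1\otimes E_{\alpha\gamma}$.

So $w$ is given by (5.2). By 5.3, $(G,\Gamma)$ is a matched pair. $\square$

In $\mathcal O(G)\bowtie\ell\Gamma$ we have ${\downarrow}1=\mathcal O(G)$, $\sigma(lu_\gamma)=l$ and $q(lu_\gamma)=e(l)\gamma$. So the construction above recovers the matched pair.

**5.5 Proposition.** *The Hopf algebra morphisms $\mathcal O(G)\bowtie\ell\Gamma\to\mathcal O(\tilde G)\bowtie\ell\tilde\Gamma$ are exactly the maps $lu_\gamma\mapsto\psi^*(l)u_{\chi\gamma}$, where $(\psi,\chi)$ is a morphism of matched pairs.*

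*Proof.* A morphism $f$ preserves ${\downarrow}1$ and the elements of counit $0$. So it induces homomorphisms $\psi:\tilde G\to G$ and $\chi:\Gamma\to\tilde\Gamma$, and it sends $H_\gamma$ into $\tilde H_{\chi\gamma}$. The element $f(u_\gamma)=ku_{\chi\gamma}$ is invertible, so $k=1$.

Conversely, take any homomorphisms $\psi$ and $\chi$. The displayed map is multiplicative if and only if $\psi^*\varphi_\gamma=\varphi_{\chi\gamma}\psi^*$. It is comultiplicative if and only if $\bigvee_{\chi\alpha=\delta}\psi^*E_{\alpha\gamma}=E_{\delta,\chi\gamma}$. These are the two conditions in 5.1. $\square$

## 6. The isomorphism $Cmd_0(H)=Rel(\beta^G/\Gamma)$

**6.1. Comodules and cones.** For a Hopf algebra $H$, let $Cmd_0(H)$ be the category of comodules with underlying sup-lattice of the form $\ell X$. Such a comodule is a matrix $m:X\times X\to H$ with
$$w\,m(x,z)=\bigvee_y m(x,y)\otimes m(y,z),\qquad e\,m(x,z)=[x=z].$$
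A morphism is a relation $R\subset X\times\tilde X$ such that
$$\bigvee_{yRz}m(x,y)=\bigvee_{xRy}\tilde m(y,z)\qquad(x\in X,\ z\in\tilde X).\tag{$\Diamond$}$$

Given a functor $T:\mathcal X\to Rel$, a *cone* is a family of matrices $TX\times TX\to N$, with values in a sup-lattice $N$, which satisfies $(\Diamond)$ for every arrow of $\mathcal X$. The coalgebra $End^\vee(T)$ is the vertex of the universal cone, and $T$ lifts to $\widetilde T:\mathcal X\to Cmd_0(End^\vee(T))$.

For a localic group $G$, let $\beta^G$ be the topos of $G$-sets. It is pointed and connected atomic [JT], [D]. We use two results of [DS].

(a) Comodule structures $\mu$ on $\ell X$ over $\mathcal O(G)$ are the same as actions of $G$ on $X$, through $\mu(x,z)=\{g\mid g\triangleright z=x\}$. This gives $Cmd_0(\mathcal O(G))=Rel(\beta^G)$. A function $d$ is equivariant if and only if $\mu(x,z)\le\tilde\mu(dx,dz)$.

(b) Let $\mathcal E$ be connected atomic, $F$ the inverse image of a point, and $G=Aut(F)$. Then $\mathcal E\simeq\beta^G$ (this part is due to [JT]; see also [D]), and the matrices $\mu_Y$ form the universal cone over $Rel(\beta^G)$.

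In a matched pair, $\Gamma$ is an object of $\beta^G$, with matrix $E$.

**6.2 Theorem.** *For $H=\mathcal O(G)\bowtie\ell\Gamma$ there is an isomorphism of categories $Cmd_0(H)=Rel(\beta^G/\Gamma)$ over $Rel$. A $G$-set $(X,\mu)$ with an equivariant map $d:X\to\Gamma$ corresponds to the matrix*
$$m(x,z)=\mu(x,z)\,u_{dz}.$$

*Proof.* By (5.2), $\sigma$ and $q$ are coalgebra morphisms. Let $m$ be a comodule. Then $\mu=\sigma m$ is an action. The relations $e_\gamma m$ are orthogonal idempotents whose union is the diagonal. So $e_\gamma m(x,z)=[x=z][dx=\gamma]$ for a unique function $d:X\to\Gamma$. It follows that
$$\rho_\gamma m(x,z)=[dz=\gamma]\,m(x,z),\qquad\lambda_\alpha m(x,z)=[dx=\alpha]\,m(x,z).$$
The first equation says that $m(x,z)=\mu(x,z)u_{dz}$. The second says that $\mu(x,z)\le E_{dx,dz}$, that is, $d$ is equivariant.

Conversely, given $\mu$ and an equivariant $d$, we have
$$w\big(\mu(x,z)u_{dz}\big)=\bigvee_{y,\alpha}\mu(x,y)u_\alpha\otimes\mu(y,z)E_{\alpha,dz}u_{dz}.$$
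Only $\alpha=dy$ contributes, and the counit equation is clear. So $m$ is a comodule.

If $R$ satisfies $(\Diamond)$, applying $q$ shows that $xRz$ implies $dx=dz$. For a relation with this property, $(\Diamond)$ is the corresponding equation for $\mu,\tilde\mu$, multiplied by $u_{dz}$. By 6.1(a), the comodule morphisms are therefore the subobjects of $X\times_\Gamma\tilde X$ in $\beta^G$. $\square$

By (5.2), $H$ is commutative if and only if $\Gamma$ is abelian and $\triangleleft$ is trivial. Such a matched pair is just an abelian group $\Gamma$ in $\beta^G$. The tensor product of comodules is then $X\times\tilde X$, with the map $(x,\tilde x)\mapsto dx\cdot d\tilde x$ to $\Gamma$. For an abelian group $\Gamma$ in a topos $\mathcal E$, we always give $Rel(\mathcal E/\Gamma)$ this tensor product.

**6.3 Proposition.** *Let $G=Aut(F)$ be as in 6.1(b), and let $(G,\Gamma)$ be a matched pair. The matrices $m_X$ of 6.2 form the universal cone for the forgetful functor $Rel(\beta^G/\Gamma)\to Rel$.*

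*Proof.* Let $\kappa$ be a cone with vertex $N$. Regard $Y\times\Gamma$ as an object over $\Gamma$ by the projection. Then $Y\mapsto Y\times\Gamma$ is a functor on relations. So for each $\gamma$ the matrices
$$\kappa^\gamma_Y(y,z)=\bigvee_\alpha\kappa_{Y\times\Gamma}\big((y,\alpha),(z,\gamma)\big)$$
form a cone over $Rel(\beta^G)$. By 6.1(b), $\kappa^\gamma_Y=f_\gamma\mu_Y$ for a linear map $f_\gamma:\mathcal O(G)\to N$. Put $f(lu_\gamma)=f_\gamma(l)$.

For an object $(X,d)$, apply $(\Diamond)$ to the opposite of the graph of $(\mathrm{id},d):X\to X\times\Gamma$. This gives
$$\kappa_{X\times\Gamma}\big((x,\alpha),(z,dz)\big)=[\alpha=dx]\,\kappa_X(x,z).$$
Hence $fm_X(x,z)=\kappa_X^{dz}(x,z)=\kappa_X(x,z)$.

The map $f$ is unique. Indeed, $\bigvee_\alpha m_{Y\times\Gamma}((y,\alpha),(z,\gamma))=\mu_Y(y,z)u_\gamma$, and by 6.1(b) these elements generate $H$ under suprema. $\square$

## 7. The non-neutral context

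Let $G$ be a localic groupoid whose space of objects has locale $B$. An abelian group $\Gamma$ in its classifying topos $\beta^G$ is a sheaf of abelian groups on $B$, with an isomorphism $s^*\Gamma\cong t^*\Gamma$ satisfying the cocycle condition. Then $\ell\Gamma$ is a commutative Hopf algebra in $B$-modules. Its spectrum $D(\Gamma)$ is a bundle of *diagonalizable* groups, on which $G$ acts.

The Hopf algebroid of the semidirect product $D(\Gamma)\rtimes G$ is $\mathcal O(G)\otimes_B\ell\Gamma$. As an $\mathcal O(G)$-module this is the lattice of open parts of the étale space $s^*\Gamma$, and its unit is the unit section. So its elements below $1$ form the locale $\mathcal O(G)$, and it is open whenever $G$ is open.

**7.1 Theorem.** *Let $H$ be an open commutative Hopf algebroid over $B$, and let $G$ be the groupoid of 2.2. Then $\operatorname{Spec}H\cong D(\Gamma)\rtimes G$ for an abelian group $\Gamma$ in $\beta^G$.*

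*Proof.* By commutativity $\sigma(x)\sigma(y)\top=xy\top$, so $\sigma$ is an algebra morphism. Any algebra morphism $f$ from $H$ to a locale has $f(\top)=1$, and hence $f=f\sigma$. So two such morphisms are equal if they agree on $L$. This gives $(\sigma\otimes\sigma)w=w\sigma$ and $\sigma\iota=\iota\sigma$. Thus $\sigma$ is a morphism of Hopf algebroids, and a retraction of the inclusion $L\subset H$.

Dually, we have morphisms of groupoids $G\to\operatorname{Spec}H\to G$ which are the identity on objects and compose to the identity. Therefore $\operatorname{Spec}H=N\rtimes G$, where $N$ is the kernel of the second morphism and $G$ acts by conjugation. This is a fact about groupoids of sets, applied to the points with values in each commutative algebra.

We have $N=\operatorname{Spec}K$, where $K=B\otimes_LH$ is a Hopf algebra in $B$-modules. The surjection $q:H\to K$ satisfies $q(lx)=e(l)q(x)$ for $l\in L$. By 3.2,
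$$q(x)=q(\sigma(x)x)=e(x)\,q(x).$$
Proposition 4.1, read in $sh(B)$, now gives $K=\ell\Gamma$ for a sheaf of abelian groups $\Gamma$.

Conjugation is an isomorphism of Hopf algebras $\ell(s^*\Gamma)\cong\ell(t^*\Gamma)$ in $sh(L)$ which satisfies the cocycle condition. The invertible elements of the power object of a group are its singletons. So this isomorphism comes from a unique isomorphism $s^*\Gamma\cong t^*\Gamma$, which again satisfies the cocycle condition. $\square$

## 8. The main Theorems

From 5.3, 5.4 and 5.5 we obtain:

**8.1 Theorem.** *The construction $(G,\Gamma)\mapsto\mathcal O(G)\bowtie\ell\Gamma$ is an equivalence from the category of matched pairs of a localic group and a discrete group to the category of all Hopf algebras in $Sup$. The commutative Hopf algebras correspond to the pairs consisting of a localic group $G$ and an abelian group $\Gamma$ in $\beta^G$.* $\square$

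In particular, finite infima distribute over suprema in every Hopf algebra in $Sup$, and the antipode is always an involution. If the underlying sup-lattice is a power set, so is ${\downarrow}1$, and $G$ is discrete. Thus the Hopf algebras in $Rel$ correspond to exact factorizations of groups of any cardinality.

By a *neutral Tannakian context* we mean a symmetric monoidal $Sup$-category $\mathcal X$ in which every object has a dual, together with a symmetric monoidal $Sup$-functor $T:\mathcal X\to Rel$ for which $End^\vee(T)$ exists. Then $End^\vee(T)$ is a commutative Hopf algebra, and $\widetilde T$ is symmetric monoidal [DS, Appendix A].

**8.2 Theorem.** *In a neutral Tannakian context, the lifting $\widetilde T$ is an equivalence if and only if $\mathcal X$ is equivalent, as a symmetric monoidal $Sup$-category over $Rel$, to $Rel(\mathcal E/\Gamma)$, where $\mathcal E$ is a pointed connected atomic topos and $\Gamma$ is an abelian group in $\mathcal E$. In that case the Tannakian group is $D(\Gamma)\rtimes Aut(F)$, with $F$ the inverse image of the point.*

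*Proof.* If $\widetilde T$ is an equivalence, apply 8.1 and 6.2 to $End^\vee(T)$, and take $\mathcal E=\beta^G$. Conversely, for $\mathcal X=Rel(\mathcal E/\Gamma)$, proposition 6.3 identifies $End^\vee(T)$ with $\mathcal O(Aut(F))\bowtie\ell\Gamma$, and identifies $\widetilde T$ with the isomorphism of 6.2. $\square$

Even without symmetry, 5.4 and 6.2 show that $Cmd_0(H)$ is the category of relations of an atomic topos, for every Hopf algebra $H$.

Let $\mathbb B$ be the Boolean semifield. Its modules are the join-semilattices with $0$.

**8.3 Theorem.** *Hopf algebras over $\mathbb B$ are equivalent to matched pairs $(G,\Gamma)$ with $G$ profinite. The affine group schemes over $\mathbb B$ are the groups $D(\Gamma)\rtimes G$, where $G$ is profinite and acts continuously on the abelian group $\Gamma$. The coordinate algebra is finitely generated if and only if $G$ is finite and $\Gamma$ is finitely generated.*

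*Proof.* Ideal completion is a strong symmetric monoidal functor from $\mathbb B$-modules to $Sup$. It identifies them with the algebraic lattices and the linear maps preserving compact elements.

Let $A$ be a Hopf algebra over $\mathbb B$, with completion $\mathcal O(G)\bowtie\ell\Gamma$. The locale $\mathcal O(G)={\downarrow}1$ is algebraic. Its compact elements contain $1$ and are closed under products, so it is coherent. Localic groups are regular [IKPR]. Hence $G$ is a group in Stone spaces, that is, a profinite group, and $A$ consists of the compact open parts of $G\times\Gamma$.

Conversely, let $G$ be profinite. For each $\gamma$, only finitely many $E_{\alpha\gamma}$ are nonzero. So the structure maps of 5.3 and the morphisms of 5.5 preserve compact elements. This proves the first two assertions.

If $A$ is commutative, then $\sigma$ and $q$ exhibit the algebra of clopen parts of $G$, and the group algebra $\mathbb B[\Gamma]$, as quotients of $A$. These two algebras are also subalgebras which together generate $A$. The last assertion follows, since a finitely generated distributive lattice is finite. $\square$

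This describes the Boolean fibre of every affine group scheme over a semiring that maps to $\mathbb B$, such as $\mathbb N$, $\mathbb R_{\ge0}$ or the tropical semifield.

Finally, the proof of 7.1 recovers $G$ and $\Gamma$ from $H$. Together with appendix A it gives:

**8.4 Theorem.** *Let $B$ be a locale. The construction $(G,\Gamma)\mapsto D(\Gamma)\rtimes G$ is a bijection between the isomorphism classes of*

1. *open localic groupoids $G$ over $B$, equipped with an abelian group $\Gamma$ in $\beta^G$;*
2. *open commutative Hopf algebroids over $B$.*

*If $B$ is Boolean, every Hopf algebroid over $B$ is open. For a suitable $B$, there is a commutative Hopf algebroid which is not of the form $D(\Gamma)\rtimes G$ for any localic groupoid $G$.* $\square$

## Appendix A. A Hopf algebroid which is not open

Fix an infinite set $I$. To a commutative algebra $Q$ we attach a groupoid. Its objects are the idempotent $I\times I$ matrices over $Q$ whose entries are themselves idempotent and below $1$. An arrow from $a$ to $b$ is a pair of matrices $m=amb$ and $n=bna$ with $mn=a$ and $nm=b$. Arrows compose by matrix multiplication.

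The objects are represented by an algebra $B$ generated by idempotents below $1$, so $B$ is a locale. The arrows are represented by a commutative Hopf algebroid $H$ over $B$, with the following presentation.

Let $V$ be the disjoint union of two copies of $I$. There is a generator $x_{uv}$ for each $u,v\in V$. We call it *inner* if $u$ and $v$ lie in the same copy, and *crossing* otherwise. The relations are
$$x_{uv}=\bigvee_{c\in C}x_{uc}\,x_{cv}\quad\text{for each of the two copies } C,\qquad\quad x_{uv}^2=x_{uv}\le1\quad\text{if } x_{uv}\text{ is inner}.$$

**A.1 Proposition.** *For $u,v$ in different copies, the element $y=x_{uv}x_{vu}$ satisfies $y\le1$ and $y^2\ne y$. Hence $H$ is not open, and it is not of the form $D(\Gamma)\rtimes G$.*

*Proof.* We have $y\le x_{uu}\le1$. Regard a monomial in the generators as a finite directed multigraph on $V$. A *double path* is a pair of directed walks from a vertex $p$ to a vertex $p'$ of the other copy, with no crossing edge in common. Let $W$ be the set of monomials with no double path. Then $y\in W$ and $y^2\notin W$.

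It suffices to show that the linear map $A\mapsto[A\cap W\neq\emptyset]$, defined on sets of monomials, factors through $H$. So we check that it respects each defining relation multiplied by a monomial $z$. For the relations on inner generators this is clear, because $W$ is closed under deleting edges and under duplicating inner edges. Two implications remain, for arbitrary $u,v\in V$.

*If $z\,x_{uc}x_{cv}\in W$, then $z\,x_{uv}\in W$.* Suppose $z\,x_{uv}$ has a double path from $p$ to $p'$. Replace each use of the edge $uv$ by $u\to c\to v$. This gives a double path in $z\,x_{uc}x_{cv}$, unless $uv$ is inner, $c$ lies in the other copy, and both walks use $uv$.

In that case one of $p,p'$ lies outside the copy of $u$ and $v$. If it is $p$, the parts of the two walks up to their first arrival at $u$ form a double path in $z$. If it is $p'$, take instead the parts after their last visit to $v$. Each case contradicts the hypothesis.

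*If $z\,x_{uv}\in W$, then $z\,x_{uc}x_{cv}\in W$ for some $c\in C$.* Choose $c\in C$ not occurring in $z\,x_{uv}$, and suppose $z\,x_{uc}x_{cv}$ has a double path. If it starts at $c$, both walks begin with the edge $cv$. That edge is then inner, and we may remove it from the start of both. We proceed similarly if the double path ends at $c$.

So we may assume that neither endpoint is $c$. Replace each passage $u\to c\to v$ by the edge $uv$. If $uv$ is crossing, so is one of $uc$ and $cv$, and at most one walk passed through $c$. We obtain a double path in $z\,x_{uv}$, a contradiction.

Thus $y^2\ne y$. But the elements below $1$ are idempotent in an open Hopf algebroid (2.2), and also in the Hopf algebroid of any $D(\Gamma)\rtimes G$ (section 7). $\square$
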